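\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Sharp power loss for convex variants of Stein's Weighted $L^2$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct convex bodies in $\R^n$ with positively curved $C^k$ boundary whose multipliers violate Stein's weighted $L^2$ inequality on $B_R$ by a factor $R^{(n-1)/\max\{k,n+1\}-o(1)}$. This improves Zhang's exponent $\frac{n-1}{n-1+k}$ for all $k\ge3$, and we prove a matching upper bound when $k\le n+1$. As $n\to\infty$, we also obtain the exponent $1-o(1)$ for a $C^\infty$ body and $\frac12-o(1)$ for the ball. In particular, the inequality fails for the spherical Bochner-Riesz means of every order below $\frac14-o(1)$.
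\end{abstract}
\maketitle

\section{Introduction}

Among the problems that Stein posed in 1979 \cite{S} is that of controlling the disc multiplier and the Bochner-Riesz means in weighted $L^2$ by averages of the weight over line segments. The question makes sense for any convex body $K\subset\R^n$, $n\ge2$. Put
\[
\widehat{S_Kf}=1_K\hat f,\qquad \M w(x)=\sup_{r>0,\ |\omega|=1}\frac1{2r}\int_{-r}^rw(x-s\omega)\,ds .
\]

\begin{conjecture}[Convex variant of Problem 5(c) in \cite{S}; disproved in \cite{Z}]\label{conj}
For all $f\in L^2$ and all continuous $w\ge0$,
\begin{equation}\label{stein}
\int_{\R^n}|S_Kf|^2w\le C\int_{\R^n}|f|^2\M w .
\end{equation}
\end{conjecture}

This paper is about the size of the failure. Let $\C_K(R)$ be the best constant in \eqref{stein} for $f$ and $w$ supported in $B_R$, and let
\[
\alpha(K)=\limsup_{R\to\infty}\frac{\log\C_K(R)}{\log R}.
\]
For each $k\ge2$ and $\eps>0$, Zhang \cite{Z} found a body with $C^k$ boundary and $\C_K(R)\ge R^{\frac{n-1}{n-1+k}-\eps}$. Our main result raises this exponent for all $n\ge2$ and $k\ge3$. We call a boundary \emph{positively curved} if its second fundamental form is everywhere positive definite.

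\begin{theorem}\label{main}
Let $n,k\ge2$. There is a convex body $K\subset\R^n$ with positively curved $C^k$ boundary such that, for all sufficiently large $R$,
\[
\C_K(R)\ge R^{\frac{n-1}{\max\{k,n+1\}}}\exp\big(-C_{n,k}(\log R)^{3/4}\big).
\]
\end{theorem}

For $k\le n+1$ the exponent is the best possible one for such bodies.

\begin{theorem}\label{upper}
If $K\subset\R^n$ has positively curved $C^2$ boundary, then $\C_K(R)\lesssim_{K,\eps}R^{\frac{n-1}{n+1}+\eps}$ for all $R\ge1$ and $\eps>0$.
\end{theorem}

Thus the largest loss is the same in all of the classes $C^2,\dots,C^{n+1}$. The exponent in Theorem \ref{main} still tends to $0$ as $k\to\infty$. In high dimensions a second construction gives a large loss regardless of smoothness, and it applies to prescribed bodies.

\begin{theorem}\label{high}
There is an absolute constant $C$ with the following property. Let $3\le\nu<\infty$ and let $K\subset\R^n$ be a convex body with $C^2$ boundary. Suppose that, after a rigid motion, $K$ coincides near $0$ with the region above the graph of $\phi(\xi)=\phi_0(\xi)+O(|\xi|^\nu)$, where $\phi_0$ is a positive definite quadratic form. Then
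\[
\alpha(K)\ge1-\frac2\nu-C\frac{\log n}{\sqrt n}.
\]
\end{theorem}

Up to the error $C\log n/\sqrt n$, this gives the exponent $\frac13$ for every convex body with $C^3$ boundary (use a point of positive curvature) and $\frac12$ for the ball. It gives the exponent $1$ for any smooth body whose boundary contains a piece of a paraboloid. By Theorem \ref{upper}, the last value is asymptotically optimal for positively curved bodies.

\subsection{Ideas behind the counterexamples}

Both counterexamples are exponential sums with frequencies on $\partial K$ that concentrate on small subsets of many horizontal hyperplanes. These subsets move irregularly from one hyperplane to the next, so that a transversal line meets few of them. For Theorem \ref{main} we start from rational points on the paraboloid and raise each point by a random linear function of its \emph{digits}. Coarse digits vary slowly, so they can be given large coefficients at little cost in $C^k$. For Theorem \ref{high} the surface is fixed and the randomness goes into the coefficients, which come from a Schr\"odinger evolution over a finite ring.

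\subsection{Historical background}

Conjecture \ref{conj} is a relative of the Mizohata-Takeuchi (MT) Conjecture for the extension operator, which Cairo \cite{C} disproved with a logarithmic loss. Other counterexamples, including periodic ones, are in \cite{BKNO}. Cairo and Zhang \cite{CZ} obtained the exponent $\frac{n-1}{n-1+k}$ for MT on $C^k$ hypersurfaces by projecting a lattice of high rank, and Fenves \cite{Fen} sharpened the error term and showed that this loss is generic. Zhang \cite{Z} carried the exponent over to $S_K$ by separating the supports of $f$ and $w$, in the spirit of Fefferman \cite{Fef}. We borrow both this separation and the use of random progressions of high rank. Our unperturbed example is the classical Talbot effect; see \cite{BBCRV} for its use in weighted estimates.

The upper bound $\frac{n-1}{n+1}$ for MT is due to Carbery, Iliopoulou and Wang \cite{CIW}. Theorem \ref{upper} adapts their argument to the multiplier $1_K$ and the pointwise weight $\M w$.

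Very recently Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CFKOZZ} proved a power loss for MT on every $C^{2,\beta}$ hypersurface that is curved somewhere. Their exponent is a small constant independent of $n$, and we regard the existence of some power loss in the smooth case as their result. The proof of Theorem \ref{high} follows their scheme: realize a tensor power in number fields of bounded root discriminant, then approximate the surface by a paraboloid. Completely split primes are used as in the unit distance counterexample \cite{A}. What makes our exponent large is the random example of Lemma \ref{finite}, together with a way of encoding residues modulo $p$ by frequencies much smaller than $p$.

We do not determine the optimal exponent for $k>n+1$. In particular, for small $n$ and very large $k$ we do not improve on the constant exponent of \cite{CFKOZZ}.

\subsection{Organization of the paper}

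Section \ref{outline} reduces the lower bounds to a problem about exponential sums and outlines the proof of Theorem \ref{main}. Sections \ref{mainsec}, \ref{uppersec} and \ref{highsec} prove the three theorems. Section \ref{variants} treats Bochner-Riesz means of positive order. Throughout, $m=n-1$, points of $\R^n$ are written $x=(y,t)\in\R^m\times\R$, $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from a real number $u$ to $\Z$.

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

\subsection{A reduction to exponential sums}

Let $K$ be a convex body that lies above the graph of a $C^2$ function $\phi$ and has this graph as part of its boundary. Here $\phi$ is defined near a compact set $\mathcal U\subset\R^m$. Constants in the next lemma depend only on $K$ and $\mathcal U$.

\begin{lemma}\label{transfer}
Let $R\ge1$, let $E\subset\mathcal U$ be $R^{-1}$-separated, and let
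\[
F(y,t)=\sum_{\xi\in E}c_\xi\, e(y\cdot\xi+t\phi(\xi)),\qquad\sum|c_\xi|^2\le1 .
\]
Let $\mathcal T\subset[-R,R]$ be $1$-separated, and let $\Omega_t\subset(-R,R)^m$, $t\in\mathcal T$, be open sets such that
\begin{enumerate}
\item[(a)] $\sum_{t\in\mathcal T}\int_{\Omega_t}|F(y,t)|^2\,dy\ge GR^m$;
\item[(b)] $\#\{t\in\mathcal T:y+tv\in\Omega_t\}\le\mu$ for all $y,v\in\R^m$.
\end{enumerate}
If $G$ exceeds a sufficiently large constant, then $\C_K(CR)\gtrsim G/\mu$.
\end{lemma}

\begin{proof}
Let $L=\sup_{\mathcal U}|\nabla\phi|$. Fix a nonzero $0\le h\in C_c^\infty((2,3))$ and $\chi\in C_c^\infty(\R^m)$ equal to $1$ on $[-1-4L,1+4L]^m$. Put $\Psi(y,t)=\chi(y)h(t)$ and $f=F\,\Psi(\cdot/R)$. For $\xi\in E$ let
\[
\bar\xi=(\xi,\phi(\xi)),\qquad N_\xi=(-\nabla\phi(\xi),1),\qquad H_\xi=\{\zeta:(\zeta-\bar\xi)\cdot N_\xi\ge0\}\supset K.
\]
The multiplier $1_{\{\zeta\cdot N_\xi\ge0\}}$ sends $\Psi$ to $\frac12\Psi(x)+\frac i{2\pi}\,\mathrm{p.v.}\!\int\Psi(x-sN_\xi)\frac{ds}s$. On $[-1,1]^n$ this equals
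\[
a(t)=\frac i{2\pi}\int\frac{h(u)}{t-u}\,du,
\]
which does not depend on $\xi$ and satisfies $|a|\sim1$. Hence on $[-R,R]^n$
\[
S_Kf=a(t/R)F+\mathcal E,\qquad\text{where}\quad\hat{\mathcal E}(\zeta)=\sum_\xi c_\xi(1_K-1_{H_\xi})(\zeta)\,R^n\hat\Psi(R(\zeta-\bar\xi)).
\]
By separation, $\sum_\xi|\hat\Psi(R(\zeta-\bar\xi))|\lesssim1$. By Taylor's theorem, $0\le(\zeta-\bar\xi)\cdot N_\xi\lesssim|\zeta-\bar\xi|^2$ on $H_\xi\setminus K$. So Cauchy-Schwarz gives $\|f\|_2^2\lesssim R^n$ and
\begin{equation}\label{error}
\|\mathcal E\|_{H^1}^2\lesssim R^{2n}\sum_\xi|c_\xi|^2\int|1_K-1_{H_\xi}|^2(1+|\zeta|^2)|\hat\Psi(R(\zeta-\bar\xi))|\,d\zeta\lesssim R^{n-1}.
\end{equation}
The Sobolev inequality in $t$ now gives $\sum_{t\in\mathcal T}\|\mathcal E(\cdot,t)\|_2^2\lesssim R^m$. As $G$ is large, (a) implies $\sum_t\int_{\Omega_t}|S_Kf(y,t)|^2dy\gtrsim GR^m$.

Choose $w_t\in C_c(\Omega_t)$ with $0\le w_t\le1$ that retain half of this sum. Let $\beta\ge0$ be continuous, of integral $1$ and supported very near $0$, and set $w(y,t')=\sum_tw_t(y)\beta(t'-t)$. Since $S_Kf$ is continuous, $\int|S_Kf|^2w\gtrsim GR^m$. By (b),
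\[
\int w(y+t'v,t')\,dt'=\int\beta(u)\sum_tw_t(y+uv+tv)\,du\le\mu .
\]
A segment that is centered in $\supp f$ and meets $\supp w$ projects onto an interval of length at least $R$ on the $t$-axis. Therefore $\M w\le\mu/R$ on $\supp f$, and $\int|f|^2\M w\lesssim\mu R^m$.
\end{proof}

\subsection{A detailed outline of the construction}

Take $\phi=|\xi|^2$, $E=M^{-1}\Z^m\cap[0,1]^m$ and equal coefficients. At every time $t\in M^2\Z$ the mass of $F$ gathers on unit cubes around $M\Z^m$, a set of density $M^{-m}$. This is not a counterexample, because the cubes return to the same places and a vertical line can meet one at each of these times.

Now expand $\xi\in E$ in digits $a_i$ at scales $M_1^{-1}>\dots>M_d^{-1}=M^{-1}$, and add $\sum\omega_i\cdot a_i$ to $\phi$. The sum still refocuses at the same times, but on a translate of $M\Z^m$ that depends on $t$. If these translates behave randomly, a line meets only a proportion $M^{-m}$ of them, and we gain $M^m$.

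Two conditions are needed for this. There must be at least $M^m$ refocusing times, so $R\ge M^{m+2}$. Also, the $(M/M_i)^m$ frequencies in a cube of side $M_i^{-1}$ must be spread apart by $R^{-1}$. Smoothness allows $|\omega_i|\approx M_i^{-k}$, so this asks for $R\ge(M/M_i)^mM_i^k$ for every $i$. When $k\ge m+2$, both conditions hold with $R\approx M^k$, and the gain is $R^{m/k}$.

\section{Proof of Theorem \ref{main}}\label{mainsec}

We may assume $k\ge n+1=m+2$. Constants depend on $n$ and $k$.

\subsection{The body}

Let $b_i=4^i$ and $M_i=b_1\cdots b_i=2^{i(i+1)}$, with $M_0=1$. Fix $\beta\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[0,\frac13]$, and define the smooth digit functions
\[
\Delta_i(u)=\sum_{z\in\Z}(z\bmod b_i)\,\beta(M_iu-z),\qquad\|\Delta_i\|_{C^k}\lesssim b_iM_i^k ,
\]
where $z\bmod b_i\in\{0,\dots,b_i-1\}$. Let $\omega_{il}$, for $i\ge1$ and $1\le l\le m$, be independent random variables, uniform in $[0,\lambda_i]$ with $\lambda_i=c\,b_i^{-2}M_i^{-k}$. Set
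\[
\phi(\xi)=|\xi|^2+g(\xi),\qquad g(\xi)=\sum_{i,l}\omega_{il}\Delta_i(\xi_l).
\]
The series converges in $C^k(\R^m)$. We fix $c$ so small that $|g|\le\frac12$ and $D^2\phi\ge I$ for every $\omega$.

Let $\Lambda$ be smooth and zero on $(-\infty,n]$, with $\Lambda''>0$ on $(n,\infty)$ and $\Lambda''\ge1$ near $+\infty$. Define
\[
K=\{(\xi,\tau):\phi(\xi)+\Lambda(\tau)-\tau\le0\}.
\]
The defining function is convex, of class $C^k$, negative at $(0,1)$, and tends to $+\infty$ at infinity. So $K$ is a convex body with $C^k$ boundary. The Hessian of the defining function is positive definite where $\tau>n$, and where $\tau\le n$ the boundary is the graph of $\phi$. Hence $\partial K$ is positively curved, and Lemma \ref{transfer} applies with $\mathcal U=[0,1]^m$.

\subsection{Refocusing}

For a large integer $d$ put
\[
M=M_d,\qquad P=2^{\lceil d^{3/2}\rceil},\qquad R=R_d=PM^k,\qquad N=R/M^2,
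\]
and $\mathcal T=\{M^2j:0\le j<N\}$. Order the set of \emph{positions} $I=\{1,\dots,d\}\times\{1,\dots,m\}$ lexicographically. For $a\in\Z^I$ define $\xi(a)\in M^{-1}\Z^m$ by $\xi(a)_l=\sum_ia_{il}/M_i$. Let
\[
\cA=\{a\in\Z^I:0\le a_{il}<b_i/4\},\qquad|\cA|=4^{-md}M^m.
\]
For $a\in\cA$, the number $M_i\xi(a)_l$ has fractional part in $[0,\frac13]$. Its integer part is congruent modulo $b_i$ to $a_{il}$ if $i\le d$, and to $0$ if $i>d$. So the points $\xi(a)$ are distinct, and
\[
\phi(\xi(a))=|\xi(a)|^2+\omega\cdot a,\qquad\text{where }\ \omega\cdot a=\sum_{(i,l)\in I}\omega_{il}a_{il}.
\]
Let $F(y,t)=|\cA|^{-1/2}\sum_{a\in\cA}e(y\cdot\xi(a)+t\phi(\xi(a)))$. For $t\in\mathcal T$ we have $t|\xi(a)|^2\in\Z$, so
\begin{equation}\label{product}
F(y,t)=|\cA|^{-1/2}\prod_{(i,l)\in I}\ \sum_{0\le u<b_i/4}e\big(u(y_l/M_i+t\omega_{il})\big).
\end{equation}

There is $y(t)\in\Z^m$ with $\|y_l(t)/M_i+t\omega_{il}\|\le\frac1{2b_i}$ for all $(i,l)\in I$. Indeed, these conditions can be met successively for $i=1,\dots,d$: adding multiples of $M_{i-1}$ to $y_l$ preserves the earlier ones, and shifts the $i$th phase by arbitrary multiples of $1/b_i$. Put
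\[
\Omega_t=\big(y(t)+M\Z^m+(-\tfrac18,\tfrac18)^m\big)\cap(-R,R)^m,\qquad|\Omega_t|=(R/2M)^m.
\]
On $\Omega_t$ every phase in \eqref{product} is within $\frac{b_i}4\cdot\frac5{8b_i}<\frac16$ of an integer, so every exponential there has real part at least $\frac12$. Hence
\begin{equation}\label{peak}
|F(y,t)|^2\ge4^{-md}|\cA|=16^{-md}M^m\qquad(t\in\mathcal T,\ y\in\Omega_t).
\end{equation}
Thus (a) holds with $G=2^{-m}16^{-md}N$, which tends to infinity with $d$.

\subsection{Counting along lines}

For $v\in\R^m$ define the homomorphism
\[
\theta_v:\Z^I\to\R/\Z,\qquad\theta_v(a)=M^2\big(v\cdot\xi(a)+\omega\cdot a\big).
\]

\begin{lemma}\label{arcs}
Let $r=\lceil C_0d^{1/2}\rceil$, with $C_0$ a large constant. Almost surely, the following holds for all large $d$. For every $v\in\R^m$ and every arc of length $1/N$, at most $b_d^{\,r}$ elements of $\cA$ are mapped into the arc by $\theta_v$.
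\end{lemma}

\begin{proof}
First let $v$ be one of the $R^m$ points of $V=R^{-1}\Z^m\cap[0,1)^m$. Call a position $(i,l)$ \emph{bad for $v$} if some $h\in\cA-\cA$ has its first nonzero entry at $(i,l)$ and satisfies $\|\theta_v(h)\|\le n/N$. This event depends only on $\omega_{il}$ and on the variables at later positions.

Condition on the later variables. For a given $h$, the value $\theta_v(h)$ is the reduction of a uniform variable on an interval of length at least $M^2\lambda_i$. So $\|\theta_v(h)\|\le n/N$ has probability at most
\[
\frac{2n}N\Big(1+\frac1{M^2\lambda_i}\Big)=\frac{2n}R(M^2+\lambda_i^{-1}).
\]
There are at most $(b_iM/M_i)^m$ choices of $h$. Since $k\ge m+2$, the conditional probability that $(i,l)$ is bad is
\[
\lesssim R^{-1}b_d^{m+2}\big(M^{m+2}+M^mM_i^{k-m}\big)\lesssim b_d^{m+2}/P .
\]
Exposing the variables from the last position to the first, we see that $r$ given positions are all bad with probability at most $(Cb_d^{m+2}/P)^r$. For large $d$, the probability that some $v\in V$ has $r$ bad positions is therefore at most
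\[
R^m\big(Cmd\,b_d^{m+2}/P\big)^r\le R^mP^{-r/2}\le2^{-d},
\]
because $\log R=O(d^2)$ and $C_0$ is large. By Borel-Cantelli, almost surely this happens for only finitely many $d$.

Now let $v$ be arbitrary. The map $\theta_v$ depends only on $v$ modulo $\Z^m$, so there is $v'\in V$ with $\|\theta_v(h)-\theta_{v'}(h)\|\le m/N$ for all $h\in\cA-\cA$. If $\theta_v$ maps two distinct elements of $\cA$ into the arc, then the first position at which they differ is bad for $v'$. So an element mapped into the arc is determined by its entries at the bad positions. There are fewer than $r$ such positions, and each entry takes at most $b_d$ values.
\end{proof}

Fix $\omega$ as in the lemma; this fixes $K$. Along a line we have
\[
F(y+M^2jv,M^2j)=|\cA|^{-1/2}\sum_{a\in\cA}e(y\cdot\xi(a))\,e(j\theta_v(a)).
\]
Split $\cA$ into $O(b_d^{\,r})$ classes, on each of which the values of $\theta_v$ are $1/N$-separated. The large sieve inequality and Cauchy-Schwarz give $\sum_{t\in\mathcal T}|F(y+tv,t)|^2\lesssim Nb_d^{\,r}$. By \eqref{peak}, condition (b) holds with $\mu\lesssim16^{md}b_d^{\,r}NM^{-m}$. Lemma \ref{transfer} yields
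\[
\C_K(CR_d)\gtrsim256^{-md}b_d^{-r}M^m=R_d^{m/k}e^{-O(d^{3/2})}.
\]
Finally, $\C_K$ is nondecreasing, $\log R_d\sim d^2$ and $R_{d+1}/R_d=e^{O(d)}$. The theorem follows for all large $R$. \qed

\section{Proof of Theorem \ref{upper}}\label{uppersec}

Let $R\ge2$ be dyadic, and let $f$ and $w\ne0$ be supported in $B_R$. Put $q=\frac{n+1}2$ and $p=\frac{2(n+1)}{n-1}$, so that $\frac2p=1-\frac1q=\frac{n-1}{n+1}$. Let $\Phi(x)=(1+|x|)^{-10n}$ and $W=w*\Phi$. Boxes are dilated about their centers, and $N$ denotes an arbitrarily large exponent.

\subsection{Reductions}

If a bounded convex set $U$ contains $z$, polar coordinates at $z$ give $\int_Uw\le2n|U|\,\M w(z)$. If $T$ is a box and $z\in DT$ with $D\ge1$, the convex hull of $T$ and $z$ has volume $O(D|T|)$. Apply this to the translates of $T$ and integrate against $\Phi$. When all sides of $T$ are at least $1$, we obtain
\begin{equation}\label{hull}
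\int_TW\lesssim D|T|\,\M w(z),\qquad\text{and in particular}\qquad W(x)\lesssim(1+|x-z|)\,\M w(z).
\end{equation}
Since $W$ attains its maximum in $\overline{B_R}$, it follows that $\M w\gtrsim R^{-1}\|W\|_\infty$ on $B_R$.

Fix $0\le\psi\in C_c^\infty$ with integral $1$ and with support so small that $|\check\psi|\ge\frac12$ on $B_3$. Put $\psi_r=r^n\psi(r\,\cdot)$. Choose a Schwartz function $\vartheta$ with $\check\vartheta\check\psi=1$ on $B_2$. If $S'$ has multiplier $1_K*\psi_R$, comparison of kernels shows that on $B_R$
\[
S_Kf(x)=\int\vartheta(\eta)\,e(x\cdot\eta/R)\,S'f_\eta(x)\,d\eta,\qquad f_\eta(x)=e(-x\cdot\eta/R)f(x).
\]
So it suffices to bound $S'$. Its multiplier is the sum of $\mathfrak m_1=1_K*\psi_1$ and of $\mathfrak m_r=1_K*(\psi_r-\psi_{r/2})$ over dyadic $2\le r\le R$. At the cost of a power of $\log R$ we may consider a single piece $F=(\mathfrak m_r\hat f)^\vee$.

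The kernel of $\mathfrak m_r$ is $O(\Phi(x/r))$, so $\int|F|^2w\lesssim r^{2n}\int|f|^2\M w$ by Cauchy-Schwarz. We may therefore assume $r\ge R^\eps$. As $\hat F$ is supported in a fixed ball, $\int|F|^2w\lesssim\int|F|^2W$. Plancherel handles the part of $f$ where $\M w\ge\|W\|_\infty$. On the remainder, $\M w$ lies in one of $O(\log R)$ dyadic ranges. It is thus enough to prove
\begin{equation}\label{goal}
\int|F|^2W\lesssim r^{\frac{n-1}{n+1}+O(\eps)}\lambda\|f\|_2^2
\end{equation}
when $f$ vanishes outside a set $Z$ on which $\M w\le\lambda$, and $\lambda\gtrsim R^{-1}\|W\|_\infty$.

\subsection{Wave packets}

Cover $\supp\mathfrak m_r$ by boxes $\theta$ tangent to $\partial K$, of dimensions comparable to $r^{-1/2}\times\dots\times r^{-1/2}\times r^{-1}$ and with $r^{-1/2}$-separated centers. Let $\chi_\theta$ be a smooth partition of unity adapted to them, and let $\hat F_\theta=\chi_\theta\mathfrak m_r\hat f$. Tile $\R^n$ by a family $\mathbb T_\theta$ of dual boxes $T$, of dimensions $r^{1/2}\times\dots\times r^{1/2}\times r$ and with centers $x_T$. Write $|\cdot|_\theta$ for the norm with unit ball $T-x_T$, and $T^*=r^\eps T$. Multiplying by a band-limited partition of unity gives $F_\theta=\sum_{T\in\mathbb T_\theta}F_T$, where $\supp\hat F_T\subset2\theta$ and
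\[
|F_T(x)|\lesssim_Na_T|T|^{-1/2}(1+|x-x_T|_\theta)^{-N},\qquad a_T^2=\int|F_\theta|^2(1+|x-x_T|_\theta)^{-10n}dx.
\]
In particular $\|F_T\|_p\lesssim r^{-1/2}a_T$.

We use the refined decoupling theorem \cite[Theorem 4.2]{GIOW} for positively curved $C^2$ hypersurfaces in the following form. Let $Q$ be a cube of side $r$, and let $\mathbb W$ be a set of tubes with $a_T\le a$ and $T^*\cap Q\ne\emptyset$. If each point of $Y\subset Q$ lies in at most $\mu\ge1$ of these $T^*$, then
\begin{equation}\label{dec}
\Big\|\sum_{T\in\mathbb W}F_T\Big\|_{L^p(Y)}^2\lesssim r^{O(\eps)}\mu^{1/q}|\mathbb W|^{2/p}\,r^{-1}a^2 .
\end{equation}
As in \cite{CIW}, this implies
\begin{equation}\label{wdec}
\int|F|^2W\lesssim r^{O(\eps)-1}\sum_Ta_T^2A_T,\qquad A_T=\|W\|_{L^q(T^*)}+r^{-N}\|W\|_\infty .
\end{equation}
Here is the deduction. The function $\sum_T|F_T|1_{\R^n\setminus T^*}$ has squared $L^2$ norm $O(r^{-2N}\sum a_T^2)$, so it is negligible. On each cube $Q$ of a tiling we therefore keep only the $r^{O(1)}$ tubes with $T^*\cap Q\neq\emptyset$. We also discard those whose $a_T$ is less than $r^{-CN}$ times the largest one. Sort the rest into $O(\log^2r)$ classes $\mathbb W$ on which $a_T\sim a$ and $A_T\sim A$. For a dyadic $\mu\ge1$, let $Y\subset Q$ be the set of points lying in about $\mu$ of the $T^*$ from one class. Then $\|W\|_{L^q(Y)}\lesssim(|\mathbb W|/\mu)^{1/q}A$. By H\"older and \eqref{dec}, the contribution of $\mathbb W$ on $Y$ is $\lesssim r^{O(\eps)-1}|\mathbb W|a^2A$. Each tube is used by $r^{O(\eps)}$ cubes, so summation gives \eqref{wdec}.

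Let $d_\theta(x)=\inf_{z\in Z}|x-z|_\theta$. For $T\in\mathbb T_\theta$ and $D=1+d_\theta(x_T)$, the bounds \eqref{hull} give $\int_{T^*}W\lesssim r^{q+O(\eps)}D\lambda$ and $\sup_{T^*}W\lesssim r^{1+\eps}D\lambda$. If $N\ge1/\eps$, it follows that
\[
A_T\lesssim r^{1+\frac{n-1}{n+1}+O(\eps)}\lambda\,(1+d_\theta(x_T)).
\]
By \eqref{wdec} and the definition of $a_T$, the estimate \eqref{goal} is now reduced to
\begin{equation}\label{local}
\sum_\theta\int|F_\theta|^2(1+d_\theta)\lesssim\|f\|_2^2 .
\end{equation}

Let $\mathbf n$ and $d\sigma$ be the outer normal and the surface measure of $\partial K$. For a unit vector $u$ we have $\partial_u(1_K*\psi_r)=-((u\cdot\mathbf n)\,d\sigma)*\psi_r$. This is always $O(r)$, and it is $O(r^{1/2})$ on $\theta$ when $u$ is a long axis of $\theta$. So $\chi_\theta\mathfrak m_r$ has Lipschitz norm $O(1)$ once $\theta$ is rescaled to a unit cube.

For $D\ge1$, multiply the kernel of $\chi_\theta\mathfrak m_r$ by a smooth cutoff adapted to $\{|x|_\theta\le D\}$ and equal to $1$ at the origin. In the rescaled variables this mollifies the multiplier at scale $1/D$. It therefore changes the multiplier by $O(D^{-1}\Theta_\theta)$, where $\Theta_\theta=\sum_{j\ge0}2^{-10nj}1_{2^j\theta}$. The truncated operator applied to $f$ vanishes where $d_\theta>D$. Also $\sum_\theta\Theta_\theta^2\lesssim1$, since a point lies in $O(2^{jn})$ of the boxes $2^j\theta$. By Plancherel,
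\[
\sum_\theta\int_{\{d_\theta>D\}}|F_\theta|^2\lesssim D^{-2}\|f\|_2^2 .
\]
Multiply by $D$, sum over dyadic $D$, and add the bound $\sum_\theta\|F_\theta\|_2^2\lesssim\|f\|_2^2$. This proves \eqref{local} and the theorem. \qed

\section{Proof of Theorem \ref{high}}\label{highsec}

Let $s=\lfloor\sqrt m\rfloor$. Since $\alpha(K)\ge0$, we may assume that $s$ exceeds any given absolute constant; in particular $s^2\le m\le2s^2$. Let $\Delta$ be the product of the first twenty primes congruent to $1$ modulo $4$. By the prime number theorem in progressions, there is a prime $p\equiv1\pmod\Delta$ with
\[
\tfrac14e^{s/60}\le p\le\tfrac12e^{s/60}.
\]

\subsection{Two lemmas}

The first lemma is classical.

\begin{lemma}\label{tower}
There are totally real number fields of arbitrarily large degree $d$ and of discriminant $\Delta^{d/2}$ in which $p$ splits completely.
\end{lemma}

\begin{proof}
We use the Golod-Shafarevich criterion with prescribed splitting \cite{GS,TV}. It concerns a finite set $S$ of places of a number field that contains the infinite ones. If the $2$-ranks $\varrho_1$ of the $S$-class group and $\varrho_2$ of the $S$-unit group satisfy $\varrho_1>2+2\sqrt{\varrho_2+1}$, then the maximal unramified $2$-extension in which $S$ splits completely is infinite.

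By quadratic reciprocity $p$ splits in $\mathbb Q(\sqrt\Delta)$. Let $S$ consist of the two real places and the two primes above $p$. Then $\varrho_2=4$, and $\varrho_1\ge18-2$ by genus theory. Unramified extensions preserve the root discriminant $\Delta^{1/2}$.
\end{proof}

The second lemma is a counterexample over the ring $\cR=\F_p^d$. Write $\chi(z)=e(\sum_jz_j/p)$ for $z\in\cR$, and $x\cdot\eta=\sum_ix_i\eta_i\in\cR$ for $x,\eta\in\cR^s$.

\begin{lemma}\label{finite}
Let $\cB\subset\cR$, and let $\mathcal G$ be a family of at most $e^{8s^3d}$ maps $\cB\to\cR^s$. There are a function
\[
U(x,b)=\sum_{\eta\in\cR^s}A(\eta)\,\chi(x\cdot\eta+b\,\eta\cdot\eta)
\]
on $\cR^s\times\cR$ and sets $Z_b\subset\cR^s$ such that $\sum_x|U(x,b)|^2=1$ for every $b$, and
\[
\sum_{b\in\cB}\sum_{x\in Z_b}|U(x,b)|^2\ge\frac{|\cB|}2,\qquad\#\{b\in\cB:\Gamma(b)\in Z_b\}\le s^{15d}\quad\text{for all }\Gamma\in\mathcal G.
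\]
\end{lemma}

\begin{proof}
Let $g_{ij}(\eta)$, for $i\le s$, $j\le d$ and $\eta\in\F_p$, be independent and uniform on the unit circle. Put
\[
u_{ij}(z,t)=p^{-1/2}\sum_{\eta\in\F_p}g_{ij}(\eta)\,e\Big(\frac{z\eta+t\eta^2}p\Big),\qquad U(x,b)=p^{-sd/2}\prod_{i,j}u_{ij}(x_{ij},b_j).
\]
This $U$ has the required form and normalization. Call $j$ \emph{hot} at $(x,b)$ if $\sum_i|u_{ij}(x_{ij},b_j)|^2\ge\frac32s$. Let $\epsilon=300s^{-1}\log s$, and let $Z_b$ be the set of $x$ for which all but at most $\epsilon d$ indices $j$ are hot.

\emph{The mass.} Fix $(x,b)$. The variables $X_{ij}=|u_{ij}(x_{ij},b_j)|^2$ are independent, with $\E X_{ij}=1$, $\E X_{ij}^2=2-\frac1p$ and $\E X_{ij}^3\le6$. Under the probability measure with density $\prod X_{ij}=p^{sd}|U(x,b)|^2$ they are still independent, with mean $2-\frac1p$ and variance at most $6$. For that measure, Chebyshev's inequality shows that a given $j$ fails to be hot with probability at most $30/s$. By Markov's inequality, $x\notin Z_b$ then has probability at most $30/(s\epsilon)\le\frac1{10}$. Hence
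\[
\E\sum_{b\in\cB}\sum_{x\notin Z_b}|U(x,b)|^2\le|\cB|/10,
\]
and the first conclusion holds with probability at least $\frac45$.

\emph{A tail bound.} Put $h=s^4$. Take $h'\le h$ points $(z,t)\in\F_p^2$ with distinct values of $t$. The values of $u_{ij}$ at these points form a vector $Lg_{ij}$. By the evaluation of Gauss sums, $LL^*$ has diagonal entries $1$ and other entries of modulus $p^{-1/2}$, so $\|L\|^2\le1.01$. A uniform point $g$ of the circle satisfies $\E e^{2\operatorname{Re}(cg)}\le e^{|c|^2}$. With $\zeta$ a standard complex Gaussian vector in $\mathbb C^{h'}$, we get
\begin{equation}\label{mgf}
\E e^{|Lg_{ij}|^2/3}=\E e^{2\operatorname{Re}\langle g_{ij},L^*\zeta\rangle/\sqrt3}\le\E e^{|L^*\zeta|^2/3}\le(1-1.01/3)^{-h'}\le e^{(\frac12-\frac1{15})h'}.
\end{equation}

\emph{The count.} Fix $\Gamma\in\mathcal G$. Given $b^1,\dots,b^h\in\cB$, call the pair $(a,j)$ \emph{new} if $b^a_j\notin\{b^1_j,\dots,b^{a-1}_j\}$, and call it hot if $j$ is hot at $(\Gamma(b^a),b^a)$. Let $k_a$ be the number of new pairs with first entry $a$. New pairs with the same $j$ have distinct times $b^a_j$. So by \eqref{mgf}, independence in $(i,j)$ and Markov's inequality, a given set $J$ of new pairs is entirely hot with probability at most $e^{-s|J|/15}$.

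Once $b^1,\dots,b^{a-1}$ are fixed, at most $(2h)^dp^k$ choices of $b^a$ have $k_a\le k$. For $k=2\epsilon d$ this number is at most $(2s^4)^ds^{10d}\le s^{15d}$. Suppose that more than $s^{15d}$ elements $b$ satisfy $\Gamma(b)\in Z_b$. Then we can choose $b^1,\dots,b^h$ among them with every $k_a>2\epsilon d$, and at least half of the new pairs of this sequence are hot. For a fixed sequence, the latter event has probability at most $\prod_a(2e^{-s/30})^{k_a}$. The sum over all sequences with every $k_a>2\epsilon d$ is at most
\[
\Big((2h)^d\sum_{k>2\epsilon d}(2pe^{-s/30})^k\Big)^h\le\big(2(2s^4)^ds^{-10d}\big)^h\le e^{-s^4d}.
\]
A union bound over $\mathcal G$ finishes the proof.
\end{proof}

\subsection{Embedding the finite model in a torus}

Take a field from Lemma \ref{tower}, with $d$ large in terms of $K,n,\nu$, and regard it as a subset of $\R^d$ through its embeddings $\sigma_1,\dots,\sigma_d$. The Euclidean pairing is then $\langle z,z'\rangle=\Tr(zz')$. Let $\cO$ be the ring of integers and $\cO^*\supset\cO$ the dual lattice, which is the inverse different. A nonzero element of $\cO^*$ has field norm at least $\Delta^{-d/2}$ in absolute value, and hence sup norm at least $\Delta^{-1/2}$. We identify $\cO/p\cO$ with $\cR$, so that $\chi(z)=e(\Tr z/p)$.

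Let $\ell$ be the $s\times m$ integer matrix given by $(\ell\xi)_i=\sum_{l=0}^{s-1}2^l\xi_{(i-1)s+l+1}$. Let $\Theta$ be the matrix of fractional parts of the entries of $\ell^{\mathsf T}\ell/p$, and put $Q(\xi)=\xi^{\mathsf T}(\Theta+2mI)\xi$. This rational form satisfies $m|\xi|^2\le Q(\xi)\le3m|\xi|^2$ on $\R^m$, and
\begin{equation}\label{phase}
e(\langle b,Q(\xi)\rangle)=\chi(b\,\ell\xi\cdot\ell\xi)\qquad(b\in\cO,\ \xi\in\cO^m).
\end{equation}
Give the torus $X=(\R^d/\cO^*)^m$ the sup metric and the Haar probability measure. Its characters are indexed by $\xi\in\cO^m$. The homomorphism $\gamma:\cR^s\to X$, $\gamma(x)=\ell^{\mathsf T}x/p$, satisfies $e(\langle\gamma(x),\xi\rangle)=\chi(x\cdot\ell\xi)$.

The points $\gamma(x)$ are $(s\sqrt\Delta)^{-1}$-separated. To see this, suppose that the classes $2^lx_i/p$, $0\le l<s$, have representatives $\gamma_l\in\R^d$ of smaller sup norm. Write $p=\sum_{l<s}p_l2^l$ in binary. The vectors $2\gamma_l-\gamma_{l+1}$ and $\sum p_l\gamma_l$ lie in $\cO^*$ and are too short to be nonzero. So $p\gamma_0=0$ in $\R^d$, whence $x_i/p\in\cO^*$. This says that $\chi(x_iz)=1$ for all $z$, so $x_i=0$ in $\cR$. Consequently, with $\kappa=s^{-2}$, the cubes of radius $2\kappa$ about the points $\gamma(x)$ are embedded and disjoint.

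Next we choose the times. Put $H=s^9$, $T=(p/3)^dH^{d-1}$ and
\[
\cB=\{b\in\cO:|\sigma_1b|\le T,\ |\sigma_jb|\le H^{-1}\text{ for }j\ge2\}.
\]
Pigeonholing in translates of the box of half the size gives $|\cB|\ge(p/3)^d\Delta^{-d/4}\ge(p/s)^d$. A nonzero difference of elements of $\cB$ has norm of absolute value in $[1,p^d)$. Hence $\cB$ injects into $\cR$, and $\sigma_1\cB$ is $1$-separated. Define
\[
\rho=(s^dT)^{-1/(\nu-2)},\qquad R=T\rho^{-2},\qquad t_b=\rho^{-2}\sigma_1b,\qquad\mathcal T=\{t_b:b\in\cB\}.
\]
Then $\mathcal T\subset[-R,R]$ is $1$-separated, and
\begin{equation}\label{Rsize}
T\le R\le(s^{10}p)^{d\nu/(\nu-2)}\le e^{sd}.
\end{equation}
Choose a linear map $J$ with $\phi_0\circ J=Q$. Let $\iota:\R^m\to X$ put $\rho J^{\mathsf T}y$ in the coordinates of the first embedding and $0$ in the others, so that $e(\langle\iota(y),\xi\rangle)=e(y\cdot\rho J\sigma_1\xi)$.

Finally we discretize the lines. Since $\cO^*$ has covolume at most $1$, the torus $X$ has a $\kappa/2$-net with at most $(2/\kappa)^{md}$ points. Let $Y'$ be in this net and let $v'\in R^{-2}\Z^m\cap[-2R,2R]^m$. Define $\Gamma_{Y',v'}(b)=x$ if $Y'+\iota(t_bv')$ is within $2\kappa$ of $\gamma(x)$, and $\Gamma_{Y',v'}(b)=0$ if there is no such $x$. By \eqref{Rsize} there are at most $e^{8s^3d}$ of these maps. Apply Lemma \ref{finite} to this family, and let $X_b\subset X$ be the union of the open cubes of radius $\kappa$ about $\gamma(x)$, $x\in Z_b$. For $Y_0\in X$, to be chosen below, set
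\[
\Omega_{t_b}=\{y\in(-R,R)^m:Y_0+\iota(y)\in X_b\}.
\]

Condition (b) of Lemma \ref{transfer} holds with $\mu=s^{15d}$, for every $Y_0$. Indeed, a line $y+tv$ meeting two of the sets has $|v|_\infty\le2R$. So there are $Y',v'$ such that $Y_0+\iota(y+t_bv)$ is within $\kappa$ of $Y'+\iota(t_bv')$ for all $b\in\cB$. Then $y+t_bv\in\Omega_{t_b}$ forces $\Gamma_{Y',v'}(b)\in Z_b$.

\subsection{The exponential sum}

Let $\psi$ be the tensor product of $md$ copies of a fixed bump function rescaled to $(-\kappa,\kappa)$, normalized in $L^2(X)$. For $b\in\cO$ put
\[
V_b(Y)=\sum_{x\in\cR^s}U(x,b)\,\psi(Y-\gamma(x)).
\]
The bumps have disjoint supports. So $\|V_b\|_2=1$, $\|\nabla V_b\|_2^2=O(md\kappa^{-2})$, and $\sum_{b\in\cB}\int_{X_b}|V_b|^2\ge|\cB|/2$. By \eqref{phase},
\[
\hat V_b(\xi)=c_\xi\,e(\langle b,Q(\xi)\rangle),\qquad c_\xi=p^{sd}A(\ell\xi)\hat\psi(\xi).
\]
Thus $\sum|c_\xi|^2=1$ and $\sum|c_\xi|^2\Tr Q(\xi)=O(s^8d)$, with an absolute constant. The frequencies with $\Tr Q(\xi)>Hd$ therefore carry squared $\ell^2$ mass $O(1/s)$.

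For the other frequencies, $Q(\xi)\in\R^d$ has nonnegative coordinates with sum at most $Hd$. It lies in one of at most $\binom{2d}d\le4^d$ half-open grid cubes of side $H$. By the triangle inequality, the set $E'$ of those frequencies belonging to a suitable one of the cubes satisfies
\[
\sum_{b\in\cB}\int_{X_b}|V(Y,b)|^2dY\ge\frac{|\cB|}{4\cdot16^d},\qquad V(Y,\tau)=\sum_{\xi\in E'}c_\xi\,e(\langle Y,\xi\rangle+\langle\tau,Q(\xi)\rangle),\quad\tau\in\R^d.
\]

We must replace $b$ by $b^\flat=(\sigma_1b,0,\dots,0)$, which is within $1/H$ of $b$ in each coordinate. Fix a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[0,1]$. The function $V(Y,\cdot)$ is reproduced by convolution with a modulation of $\prod_jH\varphi(H\tau_j)$. By Cauchy-Schwarz,
\[
|V(Y,b)|^2\le C_1^d\int_{\R^d}|V(Y,b^\flat+\tau)|^2\prod_j\frac{H\,d\tau_j}{\pi(1+H^2\tau_j^2)},
\]
where $C_1$ is absolute. The measure on the right is a probability measure that does not depend on $b$ or $Y$. So, with $C_2$ absolute, there is $\tau_0$ such that
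\begin{equation}\label{mass}
\sum_{b\in\cB}\int_{X_b}|V(Y,b^\flat+\tau_0)|^2dY\ge C_2^{-d}|\cB|.
\end{equation}

For $\xi\in E'$ let $\tilde\xi=\rho J\sigma_1\xi$, and define
\[
F(y,t)=\sum_{\xi\in E'}c_\xi\,e(\langle Y_0,\xi\rangle+\langle\tau_0,Q(\xi)\rangle)\,e(y\cdot\tilde\xi+t\phi(\tilde\xi)).
\]
On $E'$ we have $\sum_j|\sigma_j\xi|^2\le Hd$. Hence $|\tilde\xi|\lesssim_{K,n}\rho\sqrt d$, and these points lie in a fixed small ball $\mathcal U$. If $z\neq0$ is a coordinate of a difference of two elements of $E'$, the inequality of arithmetic and geometric means gives $|\sigma_1z|\ge\prod_{j\ge2}|\sigma_jz|^{-1}\ge H^{-d}$. Since $R\rho H^{-d}\to\infty$, the points $\tilde\xi$ are $R^{-1}$-separated for large $d$.

Let $F_0$ be the same sum with $\phi_0$ in place of $\phi$. Then $F_0(y,t_b)=V(Y_0+\iota(y),b^\flat+\tau_0)$, so \eqref{mass} gives
\[
\int_X\sum_{b\in\cB}\int_{\Omega_{t_b}}|F_0(y,t_b)|^2\,dy\,dY_0\ge(2R)^mC_2^{-d}|\cB|.
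\]
For $|t|\le R$, Parseval in $Y_0$ gives
\[
\|F(y,t)-F_0(y,t)\|_{L^2(dY_0)}\lesssim_{K,n,\nu}R(\rho\sqrt d)^\nu=s^{-d}d^{\nu/2}.
\]
This is negligible compared with $C_2^{-d/2}$. Hence, for some $Y_0$, condition (a) holds with $G=(p/s^2)^d$.

Lemma \ref{transfer} now gives $\C_K(C_KR)\gtrsim_K(p/s^{17})^d$. Letting $d\to\infty$ and using \eqref{Rsize}, we conclude that
\[
\alpha(K)\ge\Big(1-\frac2\nu\Big)\frac{\log p-17\log s}{\log p+10\log s}.
\]
Since $\log p\sim s\sim\sqrt n$, the theorem follows. \qed

\section{Some other variants: Bochner-Riesz means of positive order}\label{variants}

Stein's problem also covers Bochner-Riesz means. Let $\|\cdot\|_K$ be the gauge of $K$ with respect to some interior point, put $\varrho=1-\|\cdot\|_K^2$, and let $S_K^\delta$ be the operator with multiplier $\varrho_+^\delta$. For the unit ball and its center this is the usual Bochner-Riesz operator.

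\begin{theorem}\label{BR}
Let $\delta>0$. The inequality $\int|S_K^\delta f|^2w\lesssim\int|f|^2\M w$ fails
\begin{enumerate}
\item[(i)] for the body of Theorem \ref{main}, if $2\delta<\frac{n-1}{\max\{k,n+1\}}$;
\item[(ii)] for every body as in Theorem \ref{high}, if $2\delta<1-\frac2\nu-C\frac{\log n}{\sqrt n}$.
\end{enumerate}
In particular it fails for the spherical Bochner-Riesz means when $\delta<\frac14-C\frac{\log n}{\sqrt n}$.
\end{theorem}

\begin{proof}
Both lower bounds came from Lemma \ref{transfer}. So it suffices to show that, for $0<\delta<\frac12$, the lemma holds for $S_K^\delta$ with $R^{-2\delta}G/\mu$ in place of $G/\mu$.

We use the notation of its proof. We have $\nabla\varrho(\bar\xi)=\lambda_\xi N_\xi$ with $\lambda_\xi\sim1$. In the definition of $f$, replace $c_\xi$ by $\lambda_\xi^{-\delta}c_\xi$. In place of $1_{H_\xi}$ use the multiplier $(\lambda_\xi N_\xi\cdot(\zeta-\bar\xi))_+^\delta$. Away from the origin, the inverse Fourier transform of $\tau_+^\delta$ is $\Gamma(1+\delta)(-2\pi iu)^{-1-\delta}$. The main term on $[-R,R]^n$ is therefore
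\[
R^{-\delta}a_\delta(t/R)F,\qquad a_\delta(t)=c_\delta\int\frac{h(u)}{(u-t)^{1+\delta}}\,du,\quad c_\delta\ne0.
\]

For the error term, note that $R\varrho(\bar\xi+\eta/R)=\lambda_\xi N_\xi\cdot\eta+O(|\eta|^2/R)$. If $|u'-u|\le D$, then $|(u')_+^\delta-u_+^\delta|\lesssim\min\{D^\delta,D|u|^{\delta-1}\}$, and the square of this bound has integral $O(D^{1+2\delta})$ in $u$. Summing over dyadic shells in $\eta$, the computation \eqref{error} gives $\|\mathcal E\|_{H^1}^2\lesssim R^{m-2\delta}$. The remainder of the proof is unchanged.
\end{proof}

\begin{remark}
The weights in Section \ref{mainsec} are large on horizontal lines. This does no harm in \eqref{stein}, because those lines miss the support of $f$. It does mean that Theorem \ref{main} gives no improvement on \cite{CZ} for the form of MT in which lines of all directions are allowed.
\end{remark}

\end{document}
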